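\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\mysection}[1]{\section{\large\bf #1}}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corll}[subsection]{Corollary}
\newtheorem{glemma}[subsection]{Global Lemma}
\newenvironment{rem}{\smallskip\noindent\refstepcounter{subsection}%
{\bf\thesubsection}~~{\sc Remark.}}{\smallskip}
\newenvironment{ex}{\smallskip\noindent\refstepcounter{subsection}%
{\bf\thesubsection}~~{\sc Example.}}{\smallskip}
\newenvironment{proof}{\noindent{\em Proof.}}{~$\square$\medskip}

\newcommand{\dbcoh}{{\mathcal D}^b_{\rm coh}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Sh}{{\mathcal S}}
\newcommand{\T}{{\mathcal T}}
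\renewcommand{\O}{{\mathcal O}}
\newcommand{\Ho}{{\mathcal H}o}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\str}{str}

\begin{document}

\title{\Large\sc Coherent Sheaves and Superconnections of Order Two on Compact Complex-Analytic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Block and of Bondal and Rosly, the objects of $\dbcoh(X)$, for a compact complex $n$-fold $X$, are represented by flat $\dbar$-superconnections $\gamma+\nabla+\beta_2+\dots+\beta_n$. We prove that the terms $\beta_3,\dots,\beta_n$ are never needed. The superconnections $\gamma+\nabla+\beta_2$, with bundle maps as morphisms, give all of $\dbcoh(X)$ once quasi-isomorphisms are inverted. The higher terms can be removed without lengthening the complex, at the cost of multiplying its rank by a constant that depends only on $n$. This yields a twist-closed enhancement. In no dimension $n\ge3$ can $\beta_2$ always be removed as well.
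\end{abstract}

\mysection{\sc Introduction}

On a projective manifold, complexes of vector bundles suffice to describe the derived category of coherent sheaves. The same holds on a compact complex surface, by a theorem of Schuster \cite{S}. It fails in every higher dimension: Voisin \cite{Vo} showed that on a generic torus the ideal sheaf of a point has no locally free resolution. Let $X$ be a compact complex manifold of dimension $n\ge1$, and $\dbcoh(X)$ the derived category of complexes of $\O_X$-modules with bounded coherent cohomology. We ask how little must be added to the notion of a complex of holomorphic bundles in order to reach all of $\dbcoh(X)$.

Block \cite{Block} and, independently, Bondal and Rosly \cite{BR} found a sufficient addition. They proved that $\dbcoh(X)$ is the homotopy category of flat $\dbar$-superconnections
\begin{equation}\label{expansion}
D=\gamma+\nabla+\beta_2+\beta_3+\dots+\beta_n,\qquad D^2=0 .
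\end{equation}
Here $(E,\gamma)$ is a finite complex of smooth bundles, $\nabla$ is a $\dbar$-connection, and $\beta_i$ is a $(0,i)$-form with values in endomorphisms of degree $1-i$. Bondal and Rosly emphasize that this enhancement is twist-closed. The theorem underlies the Riemann-Roch formula of \cite{BSW}. It has been extended to non-compact manifolds \cite{CHL}, to transversely holomorphic foliations \cite{Z}, and to Sobolev coefficients \cite{AB}.

The $\beta_i$ come from an obstruction argument which produces one new term in each degree. Call the largest form degree occurring in $D$ its {\em order}. Superconnections of order one are complexes of holomorphic bundles, so order one is not enough in general. We know of no earlier general upper bound better than $n$.

We show that {\em order two is always enough}. Call a flat superconnection {\em short} if it has the form $\gamma+\nabla+\beta$ with $\beta=\beta_2$. The flatness equations then read
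\begin{equation}\label{five}
\gamma^2=0,\quad [\gamma,\nabla]=0,\quad \nabla^2+[\gamma,\beta]=0,\quad [\nabla,\beta]=0,\quad \beta^2=0 .
\end{equation}
Our first result, Theorem \ref{equiv}, identifies $\dbcoh(X)$ with the derived category of short superconnections. Forms disappear from the morphisms as well: these are bundle maps, and one inverts the quasi-isomorphisms. Moreover, every object has a short representative of the least length that local algebra allows.

Our second result, Theorem \ref{uniform}, is uniform. There is a finite complex of vector spaces $H_n$, with cohomology $\CC$ and depending only on $n$, such that for every $X$ and every superconnection $M$ as in \eqref{expansion} the product $H_n\otimes_\CC M$ is gauge equivalent to a short one. Thus the rank grows at most linearly, and the twist-closed enhancement of \cite{BR} can be realized by short superconnections alone.

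The first result holds for representations up to homotopy of any Lie algebroid, in the sense of \cite{AC}. In that subject the terms of form degree at least three are sometimes discarded to produce a 2-connection \cite{AS}. Our construction removes them without changing the object.

The tools are classical. We use the Koszul property of Veronese subalgebras \cite{BF,PP}, Tate's adjunction of variables \cite{T}, and a recursive gauge fixing in the manner of Kuranishi \cite{K} and Fedosov \cite{F}. The second result also depends on the local normal form of \cite{Block,BR}. In the last section we show that the order two, an increase of rank, and the $\ZZ$-grading are all necessary. We do not determine the least possible size of $H_n$.

\mysection{Superconnections and Splittings}

This section fixes terminology, quotes what we need from \cite{BR}, and records two elementary lemmas.

Let $\A=\bigoplus_q\A^q$ be the sheaf of smooth $(0,q)$-forms on a connected complex manifold $X$, with differential $\dbar$, and put $\A^+=\A^{>0}$. Unmarked tensor products are over $\A^0$. Brackets, symmetric powers and $\A$-linearity are understood in the graded sense. A {\em graded bundle} $E=\bigoplus_{j\in\ZZ}E^j$ has finite rank in each degree. It is {\em bounded} if almost all $E^j$ vanish.

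A {\em superconnection} is a DG-module $(M,D)$ over $\A$ which, as a graded module, is isomorphic to $\A\otimes E$ for a graded bundle $E$. In particular, it is always flat. We have $E=M/\A^+M$, and $D$ induces a bundle map $\gamma$ on $E$ with $\gamma^2=0$. The graded $\A$-linear maps between two superconnections form a complex with differential $[D,-]$. We write $\C_X$ for the DG-category of superconnections with bounded $E$.

A {\em splitting} of $M$ is a graded $\A^0$-linear section $E\to M$ of the projection. It is determined by its image, identifies $M$ with $\A\otimes E$, and gives the expansion \eqref{expansion}. Splittings can be patched by partitions of unity. Any two differ by a {\em strict gauge transformation}, that is, an automorphism of the graded module equal to the identity modulo $\A^+$.

Once splittings are chosen, sections of $\A^q\otimes E$ are said to have {\em form degree} $q$. A section has {\em order} at most $q$ if its components have form degree at most $q$. An operator has order at most $q$ if it raises form degrees by at most $q$. The {\em short locus} of a split superconnection is the largest open set over which $D$ has order at most two. The splitting is {\em short} if this set is $X$. Sums, shifts and tensor products over $\A$ of short superconnections are short, and so is the internal Hom of two bounded ones.

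A DG-category is {\em twist-closed} \cite{BR} if, for every object $M$ and every degree one endomorphism $\alpha$ with $d\alpha+\alpha^2=0$, the functor ${\rm Hom}(-,M)$ with differential $d+\alpha$ is representable.

\begin{theo}\label{known} {\em(\cite{BR}; see also \cite{Block}.)} Let $X$ be compact.

(i) The category $\C_X$ is twist-closed, and restriction of scalars to $\O_X$ gives an equivalence $\Phi:\Ho(\C_X)\to\dbcoh(X)$.

(ii) Near any point, an object of $\C_X$ is DG-isomorphic to $\A\otimes_{\O_X}F$ for a bounded complex $F$ of free $\O_X$-modules of finite rank. In particular, it locally has a splitting for which $D$ has order one.
\end{theo}

We shall often use the following fact. If two consecutive bundle maps form a fibrewise exact sequence, their ranks are locally constant, being lower semicontinuous with locally constant sum. Their kernels and images are then subbundles, and the sequence is exact on smooth sections.

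\begin{ex}\label{cone}
(Compare the double of a vector bundle in \cite{AC}.) Let $V$ be a graded bundle with a $\dbar$-connection $\nabla$, and $V'$ a copy of $V$ with degrees raised by one. On $C(V)=\A\otimes(V\oplus V')$ define odd $\A$-linear operators by
$$
\gamma v=v',\qquad \gamma v'=0,\qquad \beta v=0,\qquad \beta v'=-\nabla^2v ,
$$
and extend $\nabla$ so that $[\gamma,\nabla]=0$. Put $D=\gamma+\nabla+\beta$. The module is generated by $V$ and $DV$, so an $\A$-linear map which commutes with $D$ is determined by its values on $V$. Since $D^2v=0$, we get a short superconnection. It is contracted by $v'\mapsto v$, $v\mapsto0$. Every graded $\A^0$-linear map $f$ from $V$ to a superconnection extends to a closed morphism on $C(V)$, by $f(v')=Df(v)-f(\nabla v)$.
\end{ex}

\begin{lemma}\label{contr}
If $(E,\gamma)$ is fibrewise exact, then $M$ is DG-isomorphic to $C(V)$ for any graded complement $V$ of $\gamma E$. A closed morphism of degree zero which is a fibrewise quasi-isomorphism modulo $\A^+$ is a homotopy equivalence.
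\end{lemma}

\begin{proof}
Lift $V$ to $M$. The resulting closed morphism $C(V)\to M$ is an isomorphism modulo the nilpotent ideal $\A^+$, hence an isomorphism. For the second claim, apply the first to the cone.
\end{proof}

\begin{lemma}\label{trunc}
Let $M$ be a split superconnection.

(i) If $(E,\gamma)$ is fibrewise exact in degrees $>b$, then $E^{<b}\oplus\ker(\gamma|E^b)$ generates a DG-submodule $\tau_{\le b}M$, which does not depend on the splitting.

(ii) If $(E,\gamma)$ is fibrewise exact in degrees $<a$, then $E^{<a}\oplus\gamma E^{a-1}$ generates a DG-submodule. Denote the quotient by $\tau_{\ge a}M$.

Both truncations are split superconnections homotopy equivalent to $M$, and their short loci contain that of $M$.
\end{lemma}

\begin{proof}
The two subsheaves are subbundles. They are preserved by $\gamma$, by $\nabla$ because $[\gamma,\nabla]=0$, and by the $\beta_i$ because these lower the degree in $E$. So each component of $D$ passes to the truncations, and Lemma \ref{contr} gives the homotopy equivalences. Finally, $\A\otimes E^{<b}$ is the submodule generated by all sections of $M$ of degree $<b$, and a change of splitting moves $E^b$ only by elements of this submodule.
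\end{proof}

\mysection{The Derived Category via Short Superconnections}

\subsection{\sc Why Two-Forms?}

The following picture motivates the construction, although the proofs do not use it. Passing to infinite jets in the antiholomorphic directions lowers the order of a superconnection to one, but makes its rank infinite. Behind this lies the resolution of $\CC$ over an exterior algebra. Its differential is linear in the forms, so it has total degree one only if all the generators sit in the same degree.

We resolve over the even part of the exterior algebra instead. The differential is then quadratic in the forms, and the $i$-th syzygies sit in degree $i$. Each degree receives finitely many generators, and Lemma \ref{trunc} removes the infinite tail.

\subsection{\sc The Category of Short Superconnections}

Let $\Sh_X$ be the DG-category whose objects are the solutions $(E,\gamma,\nabla,\beta)$ of \eqref{five} with $E$ bounded. Its morphisms are the graded bundle maps commuting with $\nabla$ and $\beta$, and the differential is $[\gamma,-]$. Equivalently, they are the morphisms $f$ of $\C_X$ for which both $f$ and $[D,f]$ have order zero.

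This category has shifts and cones, so $\Ho(\Sh_X)$ is triangulated. Let $\D(\Sh_X)$ be its Verdier quotient by the objects with exact $(E,\gamma)$. These objects are contractible in $\C_X$ by Lemma \ref{contr}. Conversely, a contraction in $\C_X$ reduces modulo $\A^+$ to a contraction of $(E,\gamma)$. We obtain an exact functor
$$
\Psi:\D(\Sh_X)\to\Ho(\C_X)
$$
which annihilates no non-zero object.

An object of $\dbcoh(X)$ has {\em Tor-amplitude in} $[a,b]$ if it is locally quasi-isomorphic to a complex of free modules placed in these degrees.

\begin{theo}\label{equiv}
Let $X$ be a compact complex manifold.

(i) The functor $\Phi\circ\Psi:\D(\Sh_X)\to\dbcoh(X)$ is an equivalence of triangulated categories.

(ii) An object of Tor-amplitude in $[a,b]$ is represented by a short superconnection with $E^j=0$ for $j\notin[a,b]$. For a coherent sheaf one can take $[a,b]=[-n,0]$.
\end{theo}

The range in (ii) is optimal, by Theorem \ref{known}(ii). The proof has three steps. We first construct an auxiliary algebra $\B$. Next we show that every bounded superconnection can be gauged to a short one after tensoring with $\B$. Last, we apply the linear version of this argument to morphisms.

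Until the proof of Theorem \ref{equiv} itself, we use only that $\A$ is the exterior algebra of a vector bundle $\A^1$ and carries a differential. Section \ref{twist} will also need the case where $X$ is a point and $\A=\Lambda\CC^n$ has zero differential.

\subsection{\sc A Resolving Algebra}

A {\em quadratic complex} is a module $\A\otimes E$, with $E$ bounded below, together with an odd $\A$-linear operator of square zero which maps $E^j$ to $\A^2\otimes E^{j-1}$. The term $\beta$ of a short superconnection is an example. We call a quadratic complex {\em 2-exact} if it is fibrewise exact in all form degrees $\ge2$. This property passes to direct summands, extensions and increasing unions.

\begin{lemma}\label{tensor}
If $N$ and $N'$ are quadratic complexes and $N$ is 2-exact, then $N\otimes_\A N'$ is 2-exact.
\end{lemma}

\begin{proof}
Write $N'=\A\otimes E$. The subcomplexes $N\otimes E^{\le j}$ have successive quotients $N\otimes E^j$, with the differential of $N$.
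\end{proof}

\begin{defn}\label{resolving}
A {\em resolving algebra} is a commutative DG-algebra $(\B,d)$ over $\A$ of the form $\B=\A\otimes K$, where the subalgebra $K$ is a graded bundle in degrees $\ge0$ with $K^0=\A^0$, such that:

(a) $d$ has order at most two;

(b) $\A^0\to K$ is a fibrewise quasi-isomorphism for the order zero part of $d$;

(c) the part $\sigma$ of $d$ which raises form degrees by two is 2-exact.
\end{defn}

\begin{prop}\label{exist}
A resolving algebra exists.
\end{prop}

\begin{proof}
Let $P^i\subset(\A^2)^{\otimes i}$ be the common kernel of the maps which multiply two adjacent factors. Thus $P^0=\A^0$ and $P^1=\A^2$. Place $P^i$ in degree $i$, and put $P=\bigoplus_{i\ge0}P^i$. Define an odd $\A$-linear operator on $\A\otimes P$ by $\beta(b\otimes r)=b\cdot r$, where the first factor $b$ becomes a coefficient, and $\beta(P^0)=0$. Then $\beta^2=0$, and this quadratic complex is 2-exact by Lemma \ref{veronese} of the Appendix.

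Choose a $\dbar$-connection $\nabla=\sum\theta^k\otimes\nabla_k$ on $\A^1$, where $\theta^k$ is a local frame of $\A^1$. The difference $\sum\theta^k\wedge\nabla_k-\dbar$ is a bundle map $\A^1\to\A^2$. After lifting it to $\A^1\otimes\A^1$ and subtracting it from $\nabla$, we have $\sum\theta^k\wedge\nabla_k=\dbar$ on $\A^1$, and hence on all forms. The induced connection preserves the $P^i$. Moreover,
\begin{align*}
\nabla\beta(b\otimes r)&=\dbar b\cdot r+\textstyle\sum b\,\theta^k\cdot\nabla_kr,\\
\beta\nabla(b\otimes r)&=-\textstyle\sum\theta^k\,\nabla_kb\cdot r-\sum\theta^kb\cdot\nabla_kr .
\end{align*}
So $[\nabla,\beta]=0$, and $\delta=\nabla+\beta$ satisfies $\delta^2=\nabla^2$.

Put $W=P^{>0}$. Identify $P^0$ with the scalars in $T=\A\otimes\Sym W$, and extend $\delta$ to a derivation of $T$. Define
$$
\B=\Sym_\A C(W)=\A\otimes\Sym(W\oplus W'),
$$
with the differential $d$ induced from Example \ref{cone}. We replace the generators $w'$ by
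\begin{equation}\label{dot}
\dot w=dw-\delta w=w'-\beta w ,
\end{equation}
and take $K=\Sym(W\oplus\dot W)$. All generators have positive degree, so $K$ has finite rank in each degree.

Let $\gamma$ be the $\A$-linear derivation with $\gamma w=\dot w$ and $\gamma\dot w=0$. On $T$ we have $d=\gamma+\delta$. Therefore
$$
dw=\dot w+\nabla w+\beta w,\qquad
d\dot w=-d\delta w=-\gamma\nabla w-\gamma\beta w-\nabla^2w .
$$
This proves (a). The order zero part of $d$ is $\gamma$, and $(K,\gamma)$ is the symmetric algebra of a contractible complex. This proves (b).

On $T$ the operator $\sigma$ is the derivation $\beta$. Setting the generator of $P^0$ equal to $1$ identifies $\Sym^m_\A(\A\otimes P)$ with the subcomplex $\A\otimes\Sym^{\le m}W$ of $T$. For $m\ge1$ it is 2-exact by Lemma \ref{tensor}, being a summand of a tensor power. Hence $T$ is 2-exact. Finally, filter $\B=T\otimes\Sym\dot W$ by the cohomological degree of the second factor. Since $\sigma\dot w=-\gamma\beta w-\nabla^2w$ has lower filtration than $\dot w$, the successive quotients are tensor products of $T$ with vector bundles. This proves (c).
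\end{proof}

\subsection{\sc The Global Structure of Superconnections}

Let $\B$ be any resolving algebra and $M=\A\otimes E$ a bounded split superconnection. Then $\B\otimes_\A M=\B\otimes E$ is a superconnection split by $K\otimes E$. By (b) and Lemma \ref{contr}, the inclusion $M\to\B\otimes_\A M$ is a homotopy equivalence. The next statement is a global counterpart of the Local Lemma of \cite{BR}.

\begin{glemma}\label{global}
There is an automorphism $g$ of the graded module $\B\otimes E$ such that $g^{-1}Dg$ has order at most two. It can be chosen so that $g-1$ is a section of $\B^{>0}\otimes\End E$ which vanishes over the short locus of $M$.
\end{glemma}

\begin{proof}
Let $L$ be the algebra of sections of $\B\otimes\End E$. The {\em weight} of a homogeneous element is its degree in $\B$. Its form degree does not exceed its weight. As $E$ is bounded, finitely many weights occur in each total degree, and elements of $L^0$ of positive weight are nilpotent.

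Let $D_0$ be the operator on $\B\otimes E$ given by $d$ and the connection $\nabla$ of $M$. It has order at most two. On $L$, the operator $[D_0,-]$ raises weights by exactly one, and it equals $\sigma$ plus terms of order at most one. The differential, and each of its conjugates by a unit of $L^0$, has the form $D_0+\alpha$ with $\alpha\in L^1$ and
\begin{equation}\label{MC}
\nabla^2+[D_0,\alpha]+\alpha^2=0 .
\end{equation}
Write $\alpha_p$ for the part of weight $p$, and $\alpha_p^q$ for its component of form degree $q$.

By (c), $\sigma\B$ is a subbundle of $\B$. Choose a complement $Q$, homogeneous for both weight and form degree. Then $\sigma:Q\to\sigma\B$ is onto, and it is injective on the parts of $Q$ of form degree $\ge2$. Fix a homogeneous right inverse $h$ of this bundle map. Tensoring with $\End E$ gives $L=\sigma L\oplus L_Q$. Since $\B^0=\A^0$, the element $\alpha_0$ is a section of $\End E$. Hence
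\begin{equation}\label{Qstable}
[\alpha_0,L_Q]\subset L_Q .
\end{equation}

{\em Step 1. We arrange that $\alpha_p^q\in L_Q$ whenever $q\ge3$.} Treat the pairs $p\ge q\ge3$ in increasing order of $p$ and, for fixed $p$, in decreasing order of $q$. Let $z$ be the component of $\alpha_p^q$ in $\sigma L$, and put $\phi=-hz\in L_Q$. This element has total degree $0$, weight $p-1$ and form degree $q-2$. Conjugation by $1+\phi$ adds
$$
(1+\phi)^{-1}[D_0+\alpha,\phi]
$$
to $\alpha$. The terms non-linear in $\phi$ have weight at least $2p-2>p$. So nothing changes in weights below $p-1$. In weight $p-1$ we add $[\alpha_0,\phi]$, which lies in $L_Q$. In weight $p$ we add $[D_0,\phi]+[\alpha_1,\phi]$, which is $-z$ plus terms of form degree less than $q$. Thus the condition for $(p,q)$ is achieved and the earlier ones are kept.

Let $g$ be the product of these finitely many transformations. Over the short locus of $M$, every $z$ vanishes in turn, so $g=1$ there.

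{\em Step 2. The resulting $\alpha$ has order at most two.} Otherwise let $p$ be minimal such that $\alpha_p$ has order greater than two, and let $q\ge3$ be maximal with $\alpha_p^q\ne0$. In weight $p+1$, equation \eqref{MC} reads
$$
[D_0,\alpha_p]+[\alpha_0,\alpha_{p+1}]+[\alpha_1,\alpha_p]
+\sum_{r=2}^{p-1}\alpha_r\alpha_{p+1-r}=0 .
$$
The third term has order at most $q+1$, and the sum has order at most $4$. In form degree $q+2\ge5$ there remains
$$
\sigma\alpha_p^q+[\alpha_0,\alpha_{p+1}^{q+2}]=0 .
$$
The first summand lies in $\sigma L$. The second lies in $L_Q$, by Step 1 and \eqref{Qstable}. So both vanish. As $\alpha_p^q\in L_Q$, the injectivity of $\sigma$ gives $\alpha_p^q=0$, a contradiction.
\end{proof}

\begin{corll}\label{ess}
Let $M\in\C_X$, and let $(E,\gamma)$ be fibrewise exact outside $[a,b]$. Then $M$ is homotopy equivalent to a short superconnection with generators in degrees $[a,b]$.
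\end{corll}

\begin{proof}
The subbundle $g(K\otimes E)$ gives a short splitting of $\B\otimes_\A M$. By (b), the fibre cohomology is still that of $(E,\gamma)$. Apply $\tau_{\ge a}\tau_{\le b}$.
\end{proof}

\subsection{\sc Morphisms}

It remains to remove the forms from the morphisms.

\begin{prop}\label{ff}
The functor $\Psi$ is an equivalence.
\end{prop}

\begin{proof}
It is essentially surjective by Corollary \ref{ess}. To see that it is full, let $f:M\to N$ be a closed morphism of degree zero in $\C_X$ between short superconnections. The inclusion $i:N\to\B\otimes_\A N$ has order zero. The composite $if$ is a closed section of the short superconnection
$$
{\mathcal H}om_\A(M,\B\otimes_\A N)=\B\otimes_\A{\mathcal H}om_\A(M,N),
$$
whose term $\beta$ is 2-exact by Lemma \ref{tensor}.

If the top component of a closed section has form degree $q\ge2$, then it is killed by $\beta$. It is therefore $\beta\lambda$ for some $\lambda$ of form degree $q-2$, and subtracting $D\lambda$ lowers the order. Hence $if$ is homotopic to a morphism $f'$ of order at most one. For large $b$, the maps $i$, $f'$ and the homotopy take values in $N'=\tau_{\le b}(\B\otimes_\A N)$, which is an object of $\Sh_X$.

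Let $N''$ be the cone of $(1,-f'):M\to M\oplus N'$, with the direct sum splitting. It is short. The inclusions $j:M\to N''$ and $k:N'\to N''$ are closed and have order zero. In $\C_X$ we have $j\simeq kf'\simeq kif$, and $ki$ is a homotopy equivalence. So $ki$ is invertible in $\D(\Sh_X)$, and $f=\Psi((ki)^{-1}j)$.

Faithfulness is now formal. Since $\Psi$ kills no non-zero object, it reflects isomorphisms. Suppose $\Psi(u)=0$ for $u:M\to N$, and let $v$ be the map from $N$ to the cone of $u$. Then $\Psi(v)$ has a left inverse, which by fullness is some $\Psi(r)$. So $rv$ is invertible, and $vu=0$ gives $u=0$.
\end{proof}

\noindent{\em Proof of Theorem \ref{equiv}.}
Part (i) follows from Proposition \ref{ff} and Theorem \ref{known}(i). By Theorem \ref{known}(ii), the fibres of $(E,\gamma)$ compute the derived fibres of $\Phi(M)$. They are therefore exact outside the Tor-amplitude, and (ii) follows from Corollary \ref{ess}.~$\square$

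\begin{rem}
Corollary \ref{ess} and Proposition \ref{ff} have been proved for the forms on any real or complex Lie algebroid, over a base which need not be compact. They thus apply to representations up to homotopy \cite{AC}, including flat $\ZZ$-graded de Rham superconnections. For a non-compact complex manifold they show that short superconnections suffice in the equivalence of \cite{CHL}.
\end{rem}

\mysection{A Twist-Closed Enhancement}\label{twist}

The factor by which Corollary \ref{ess} increases the rank depends on the length of $E$. We now remove this dependence. In this section $X$ is a compact complex manifold of dimension $n$.

\begin{theo}\label{uniform}
There is a finite-dimensional complex of vector spaces $H_n$, with cohomology $\CC$ in degree zero and depending only on $n$, such that $H_n\otimes_\CC M$ has a short splitting for every $X$ and every $M\in\C_X$.
\end{theo}

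Let $\T_X$ be the DG-category whose objects are the superconnections $H_n\otimes_\CC M$, each equipped with a short splitting, and whose morphisms are the maps $1\otimes f$.

\begin{corll}\label{twistclosed}
(i) The category $\T_X$ is a twist-closed enhancement of $\dbcoh(X)$, via $\Phi$, and its objects are bounded short superconnections.

(ii) In Theorem \ref{equiv}(ii), the total rank can be taken to be at most $\dim H_n$ times that of any superconnection representing the given object.
\end{corll}

\begin{proof}
By Theorem \ref{uniform}, the functor $H_n\otimes_\CC M\mapsto M$ from $\T_X$ to $\C_X$ is surjective on objects. It is an isomorphism on complexes of morphisms, and $M\to H_n\otimes_\CC M$ is a natural homotopy equivalence. So (i) follows from Theorem \ref{known}(i). For (ii), apply Lemma \ref{trunc} to $H_n\otimes_\CC M$.
\end{proof}

To prove the theorem, we cut $M$ locally into blocks of bounded length and shorten the blocks over one open set at a time. This requires a form of the Global Lemma with compact support.

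\subsection{\sc Shortening with Compact Support}

For a complex of vector spaces $Y$, write $\A(Y)=\A\otimes_\CC Y$. With its standard splitting, this superconnection has order one.

\begin{lemma}\label{support}
Let $U$ be a disjoint union of open subsets of $\CC^n$, let $Z\subset U$ be compact, and let $G$ be a split superconnection on $U$ with generators of constant rank in degrees $[a,b]$. Then there are a contractible complex of vector spaces $Y$ in degrees $[a,b]$ and a splitting of $G\oplus\A(Y)$ such that:

(i) outside a compact subset of $U$, it is the sum of the given splitting and the standard one;

(ii) its short locus contains $Z$ and the short locus of $G$;

(iii) $\dim Y\le\kappa\rk G$, where $\kappa$ depends only on $n$ and $b-a$.
\end{lemma}

\begin{proof}
We use induction on $b-a$. If $b-a\le1$, then $G$ is short for reasons of degree, and we take $Y=0$.

{\em Step 1. An algebra which is trivial outside a compact set.} Choose a compactly supported function $\rho$ equal to $1$ near $Z$. Put $Z_1=\supp\rho$ and $\theta_k=\dbar(\rho\bar z_k)$. These closed forms define a homomorphism of DG-algebras from $\Lambda=\Lambda\CC^n$ to $\A$.

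Let $\B_\Lambda$ be the algebra constructed in Proposition \ref{exist} for $\Lambda$ over a point, with $\nabla=0$. Put $\B=\A\otimes_\Lambda\B_\Lambda$. It satisfies (a) and (b) of Definition \ref{resolving} on $U$. It satisfies (c) on a neighbourhood $U_1$ of $Z$ where the $\theta_k$ form a frame.

In terms of the original generators $w,w'$ we have $\B=\A(\CC\oplus S)$, where $S=\Sym^{\ge1}(W\oplus W')$ is a contractible complex in positive degrees. The dimensions of its terms depend only on $n$. By \eqref{dot}, the splitting of $\B$ given by $K$ is the standard one outside $Z_1$.

{\em Step 2. Shortening near $Z$.} Apply the Global Lemma to $G$ over $U_1$. Replace $g$ by $1+\chi(g-1)$, where $\chi$ has compact support in $U_1$ and equals $1$ near $Z$. This is still invertible, as $g-1$ is nilpotent, and it extends by the identity to $U$. We obtain a splitting of
$$
\B\otimes_\A G=G\oplus(S\otimes_\CC G)
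$$
which satisfies (ii). Outside $Z_1$ it is the sum of the obvious splittings.

Truncation gives a splitting of $G\oplus\tau_{\le b}(S\otimes_\CC G)$. By Lemma \ref{contr} the second summand is some $C(V)$, with $V$ in degrees $[a+1,b-1]$. Choose $V^\perp$ in the same degrees such that $V\oplus V^\perp$ is trivial of rank at most $(2n+1)\rk V$. Add the short superconnection $C(V^\perp)$. By Lemma \ref{contr} again, $C(V)\oplus C(V^\perp)\cong\A(Y_1)$ for a contractible $Y_1$ in degrees $[a+1,b]$, and $Y_1$ obeys a bound as in (iii).

We now have a splitting of $G\oplus\A(Y_1)$ satisfying (ii). Outside $Z_1$ it is the sum of the given splitting of $G$ and some splitting $s$ of $\A(Y_1)$.

{\em Step 3. Making $s$ standard far away.} Choose a compactly supported function $\psi$ equal to $1$ near $Z_1$. On $U\setminus Z_1$ replace $s$ by $\psi s+(1-\psi)s_0$, where $s_0$ is standard. This achieves (i). Property (ii) can be lost only on the compact set $Z_2=\supp\psi\cap\supp(1-\psi)$, which lies in $U\setminus Z_1$, and only through the summand $\A(Y_1)$.

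This summand has smaller length. Apply the inductive hypothesis to it, with the open set $U\setminus Z_1$ and the compact set $Z_2$. It adds a complex $\A(Y_2)$ and changes the splitting only over a compact subset of $U\setminus Z_1$. The change therefore extends to $U$, and $Y=Y_1\oplus Y_2$ has all three properties.
\end{proof}

\subsection{\sc Cutting into Blocks}

An integer $c$ is a {\em cut} of a split superconnection over an open set if $\A\otimes E^{\ge c}$ is preserved by $D$ there. This means that no $\beta_i$ leads from a degree $\ge c$ to a degree $<c$. For $0\le l\le2n$ put
$$
\Gamma_l=nl+n(2n+1)\ZZ .
$$

\begin{lemma}\label{cuts}
For $M\in\C_X$ there are a splitting and an open cover $U_0,\dots,U_{2n}$ of $X$, by disjoint unions of coordinate patches, such that every $c\in\Gamma_l$ is a cut over $U_l$.
\end{lemma}

\begin{proof}
Every open cover of $X$ has a refinement consisting of $2n+1$ families of pairwise disjoint open sets. By Theorem \ref{known}(ii), we can therefore cover $X$ by disjoint unions of coordinate patches $\tilde U_0,\dots,\tilde U_{2n}$ such that $M|\tilde U_l$ has a splitting $s_l$ for which $D$ has order one. Shrink the cover to sets $U_l$ with closures in $\tilde U_l$.

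The intervals $[c,c+n)$, for $c\in\bigcup\Gamma_l$, partition $\ZZ$. A splitting can be chosen independently in each degree. So there is a global splitting $s$ which agrees with $s_l$ on $E^j|U_l$ whenever $c\le j<c+n$ and $c\in\Gamma_l$. Since $\A^q=0$ for $q>n$, every section of $M|U_l$ of degree at least $c+n$ lies in $\A\cdot s_l(E^{\ge c})$. Hence $\A\cdot s(E^{\ge c})\subset\A\cdot s_l(E^{\ge c})$ over $U_l$. The two modules agree modulo $\A^+$, so they are equal, and the second is preserved by $D$.
\end{proof}

\noindent{\em Proof of Theorem \ref{uniform}.}
Start with the splitting of Lemma \ref{cuts} and a partition of unity $f_l$ subordinate to the $U_l$. For a non-empty set $I\subset\{0,\dots,2n\}$ put $\Gamma_I=\bigcup_{l\in I}\Gamma_l$ and
$$
\Omega_I=\{x:\ f_l(x)>0\text{ and }f_l(x)>f_m(x)\text{ for all }l\in I,\ m\notin I\}.
$$
These open sets cover $X$, and $\Omega_I$ meets $\Omega_J$ only if one of $I,J$ contains the other. Every element of $\Gamma_I$ is a cut over $\Omega_I$. Choose compact sets $Z_I\subset\Omega_I$ which cover $X$.

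We treat the sets $I$ one at a time, in order of decreasing cardinality. At each stage we have a splitting of some $M\oplus\A(Y)$, with $Y$ contractible, which has two properties:
\begin{itemize}
\item it is short near $Z_J$ for every $J$ already treated;
\item for every $J$ not yet treated, the elements of $\Gamma_J$ are cuts over $\Omega_J$.
\end{itemize}

Let $I$ be the next set. Over $\Omega_I$, two consecutive elements $c<c'$ of $\Gamma_I$ determine a subquotient $G$ with generators in degrees $[c,c')$, which we call a block. We have $c'-c\le n(2n+1)$. The differential is the direct sum of the differentials of the blocks, plus the components of $\gamma$ from degree $c-1$ to degree $c$, for $c\in\Gamma_I$.

Apply Lemma \ref{support} to each block, with $U=\Omega_I$ and $Z=Z_I$. It gives a complex $Y_G$ in the degrees of the block, and a strict gauge transformation $g_G$ of $G\oplus\A(Y_G)$ equal to $1$ outside a compact set. Add all the $\A(Y_G)$ over $X$, and conjugate by $\bigoplus g_G$, extended by the identity.

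The operators $g_G^{\pm1}-1$ lower the degree of generators within a block. So they kill the generators of lowest degree, and their images have no component along those of highest degree. The connecting components of $\gamma$ are therefore unchanged. It follows that the elements of $\Gamma_I$ are still cuts over $\Omega_I$, and that the new short locus contains $Z_I$ and the old one. An untreated $J\ne I$ either is contained in $I$ or has $\Omega_J\cap\Omega_I=\emptyset$. Hence both properties persist.

In the end we get a short splitting of some $M\oplus\A(Y)$. There are fewer than $2^{2n+1}$ stages. At each of them, the new rank in degree $j$ is at most a constant times the sum of the old ranks in degrees within $n(2n+1)$ of $j$. So there are integers $A,R$, depending only on $n$, with
$$
\dim Y^j\le A\sum_{|i|\le R}\rk E^{j-i}.
$$

Let $H$ be a graded vector space of dimension $(n+1)A$ in each degree $|i|\le R$ and zero in the other degrees. Put $H_n=\CC\oplus H\oplus H'$, where $H'$ is a copy of $H$ with degrees raised by one and the differential is the identity $H\to H'$. By Lemma \ref{contr},
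$$
H_n\otimes_\CC M\cong M\oplus C(H\otimes_\CC E),\qquad \A(Y)\cong C(V_0),
$$
where $V_0$ is a trivial graded bundle with $\rk V_0^j\le\dim Y^j$.

On a real $2n$-manifold, a complex bundle of rank greater than $n$ has a nowhere vanishing section. So a bundle of rank at least $(n+1)k$ has a trivial summand of rank $k$. Thus $H\otimes_\CC E\cong V_0\oplus V_1$ for some $V_1$, and
$$
H_n\otimes_\CC M\cong\bigl(M\oplus\A(Y)\bigr)\oplus C(V_1).
$$
Both summands have short splittings.~$\square$

\mysection{Sharpness}

A bounded complex of holomorphic bundles with a single cohomology sheaf can be truncated to a locally free resolution of that sheaf. By Voisin's example \cite{Vo}, order two therefore cannot be lowered to one in any dimension $n\ge3$. In fact $\beta$ cannot even be confined to a number of degrees independent of $n$. To see this we use Verbitsky's theorem \cite{V} that every reflexive coherent sheaf on a generic torus of dimension $n\ge3$ is locally free.

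\begin{prop}
Let $X$ be such a torus, and let $M$ be a bounded short superconnection representing the skyscraper sheaf $\CC_x$. Then $\beta$ is non-zero on $E^j$ for every $j$ with $2-n\le j\le-1$.
\end{prop}

\begin{proof}
If $\beta$ vanishes on $E^j$, then $N=\A\otimes E^{\ge j}$ is a superconnection. Locally $N\cong\A\otimes_{\O_X}F$, with $F$ a complex of free modules in degrees $\ge j$. The coherent sheaf ${\mathcal H}^j(N)$ is locally the kernel of $F^j\to F^{j+1}$. It is therefore reflexive, and so locally free.

Pass to stalks at $x$, and recall that $\A^0_x$ is faithfully flat over $\O_x$ (Malgrange's theorem; see the Appendix of \cite{BR}). In degrees $>j$, the complex $\A^0\otimes_{\O_X}F$ has the same cohomology as $(E,\gamma)$, namely $\A^0\otimes_{\O_X}\CC_x$ in degree zero. So $H^i(F)=0$ for $i>j$, $i\ne0$, while $H^0(F)$ is non-zero and killed by the maximal ideal. Its projective dimension is thus $n$. But
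$$
0\to H^j(F)\to F^j\to\dots\to F^{-1}\to\ker(F^0\to F^1)\to H^0(F)\to0
$$
is a free resolution of length $1-j<n$.
\end{proof}

\begin{ex}
An increase of rank is necessary. Let $\omega$ be a closed, non-exact $(0,k)$-form with $k\ge3$. Put $M=\A e\oplus\A f$ with $\deg e=0$, $\deg f=1-k$, $De=\omega f$ and $Df=0$. A change of splitting replaces $e$ by $e+\eta f$, and $\beta_k$ by $\omega+\dbar\eta\ne0$. So $M$ has no short splitting. Since $M$ is a twist of a short superconnection, this also explains why the morphisms of $\T_X$ were restricted to those of the form $1\otimes f$.
\end{ex}

\begin{rem}
The $\ZZ$-grading is necessary too. Let $k\ge3$ be odd, and consider flat $\ZZ/2$-graded superconnections of finite rank. The supertrace of the equation $D^2=0$ shows that $\str\beta_k$ is closed. Its class does not depend on the splitting, because $\str[D,\phi]=\dbar\str\phi$. The class is additive on cones, and it vanishes on contractible objects by the proof of Lemma \ref{contr}. It is therefore a homotopy invariant. For $\dbar+\omega$ on the trivial line bundle, with $\omega$ as above, it equals $[\omega]\ne0$. This object has no model of order less than $k$.
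\end{rem}

\appendix
\section*{\large Appendix}
\stepcounter{section}

The fact from linear algebra used in Proposition \ref{exist} is a case of the Koszul property of Veronese subalgebras and modules \cite{BF}, \cite[Chapter 3]{PP}. We include its short proof.

Let $\Lambda$ be the exterior algebra of a finite-dimensional vector space over a field $\Bbbk$. Put $P^{-1}=0$, $P^0=\Bbbk$ and
$$
P^{i+1}=\ker\bigl(\Lambda^2\otimes P^i\to\Lambda^4\otimes P^{i-1}\bigr),
$$
where the map multiplies the first two factors. The inclusions $P^{i+1}\subset\Lambda^2\otimes P^i$ make $\Lambda\otimes P$ a complex.

\begin{lemma}\label{veronese}
This complex is exact at $\Lambda^q\otimes P^i$ for all $q\ge2$ and all $i$.
\end{lemma}

\begin{proof}
Call a finitely generated graded $\Lambda$-module $L$ {\em linear} if $\Tor_i^\Lambda(L,\Bbbk)$ is concentrated in degree $i$ for every $i$. The modules $\Lambda$ and $\Bbbk$ are linear, the latter by its Koszul resolution. Write $L(1)$ for $L$ with degrees lowered by one.

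Let $L$ be linear, and let $L'$ be the kernel of $\Lambda\otimes L_0\to L$. Then $L'(1)$ is linear. So is $L_{\ge1}(1)$. Indeed, the sequence $0\to L_{\ge1}\to L\to L_0\to0$ confines $\Tor_i^\Lambda(L_{\ge1},\Bbbk)$ to degrees $i$ and $i+1$, and degree $i$ is excluded because $L_{\ge1}$ starts in degree one.

Now pass to even parts. The map $\Lambda^{\rm ev}\otimes L_0\to L^{\rm ev}$ is onto. Its kernel is the even part of the linear module $L'_{\ge2}(2)$, with degrees raised by two. By induction, the $i$-th term of the minimal resolution of $L^{\rm ev}$ over $\Lambda^{\rm ev}$ is generated in degree $2i$.

For $L=\Bbbk$, this says that each kernel in the minimal resolution is generated by its part of form degree two. The resolution is therefore $\Lambda^{\rm ev}\otimes P$, which proves the lemma for even $q$. For $L=\Lambda_{\ge1}(1)$, it says that
$$
H_i(\Lambda^{\rm odd}\otimes P)=\Tor_i^{\Lambda^{\rm ev}}(\Lambda^{\rm odd},\Bbbk)
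$$
lies in internal degree $2i+1$, that is, in form degree one. This proves the lemma for odd $q$.
\end{proof}

\end{document}
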